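# Weighted Automata and Definability in Weighted First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Schützenberger, McNaughton and Papert identifies the first-order definable languages with the aperiodic ones, and thereby makes first-order definability decidable. Droste and Gastin proved a weighted version of the equivalence and left decidability open. We characterize, by two pumping conditions, the weighted automata whose abstract semantics is definable in weighted first-order logic. We show that definability is PSPACE-complete and determine the exact number of nested first-order sums needed. The case of a single weight proves a conjecture of Douéneau-Tabot. In contrast, definability is undecidable over the natural numbers and over the max-plus and min-plus semirings. Equivalence to an aperiodic automaton of unrestricted ambiguity is also undecidable.

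## 1 Introduction

A regular language is first-order definable if and only if some aperiodic automaton accepts it. This holds if and only if, for all words $x,t,y$, membership of $xt^ny$ is eventually independent of $n$ [15, 20]. The second condition refers only to the language, and it yields an algorithm.

Droste and Gastin [10] lifted the first equivalence to a quantitative setting. They use the *abstract semantics* of [12], in which a weighted automaton maps a word to the multiset of weight sequences of its accepting runs. Their main theorem says that the weighted first-order logic wFO is as expressive as aperiodic polynomially ambiguous weighted automata. It does not say which other automata are equivalent to wFO sentences. They ask whether this is decidable, noting that the answer may depend on the semiring.

Here, we answer the question for the abstract semantics and for the three numerical semirings studied in [10]. Let $\mathcal A$ be a weighted automaton over an alphabet $\Sigma$ with weights in $R$. We view a word $u$ and a weight sequence $v$ of the same length as one word $(u,v)$ over $\Omega=\Sigma\times R$. Let $m_{\mathcal A}(u,v)$ be the number of accepting runs with label $u$ and weight sequence $v$. We consider one condition on multiplicities and one on weights. Both depend only on the abstract semantics.

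- **(M)** For all $x,t,y\in\Omega^*$, the sequence $m_{\mathcal A}(xt^ny)$ agrees with a polynomial in $n$ for all large $n$.
- **(W)** Let $x,y\in\Omega^*$ and $t=(u,v_1)\cdots(u,v_m)$ with $u\in\Sigma^+$. If $m_{\mathcal A}(xt^ny)\neq0$ for infinitely many $n$, then $v_1=\dots=v_m$.

The *sum depth* of a sentence is its maximal number of nested first-order sums. Our main result is the following.

**Theorem 1.** *For an arbitrary weighted automaton $\mathcal A$, the following are equivalent under the abstract semantics:*

1. *$\mathcal A$ is equivalent to a wFO sentence,*
2. *$\mathcal A$ is equivalent to an aperiodic polynomially ambiguous weighted automaton,*
3. *$\mathcal A$ satisfies (M) and (W).*

*In this case, the least sum depth of an equivalent sentence is the degree of the polynomial ambiguity of $\mathcal A$, and a sentence of this depth can be computed. Deciding these conditions is PSPACE-complete.*

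The equivalence of 1 and 2 is the theorem of [10]. The effective translation of [12] makes the decision procedure available for sentences of core weighted MSO. Our second result marks the limits of decidability.

**Theorem 2.** *The following problems are undecidable.*

1. *Over each of the semirings $\mathbb N_{+,\times}$, $\mathbb N_{\max,+}$ and $\mathbb N_{\min,+}$: is the series of a given weighted automaton definable in wFO?*
2. *Under the abstract semantics, even with a single weight: is a given weighted automaton equivalent to an aperiodic one, of any ambiguity?*

| semantics | target | earlier work | this paper |
|---|---|---|---|
| abstract | wFO | decidable for unambiguous automata [11], and for one weight and commutative input [14] | PSPACE-complete |
| abstract | aperiodic automata | | undecidable |
| $\mathbb N_{+,\times}$, polynomial growth | wFO | decidable for commutative input [14] | decidable (Cor. 14) |
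| $\mathbb N_{+,\times}$, $\mathbb N_{\max,+}$, $\mathbb N_{\min,+}$ | wFO | asked in [10] | undecidable |

*Table 1: Overview of the results.*

The main difficulty in Theorem 1 is that the logic cannot subtract. Linear algebra removes spurious periodicity from an automaton, but it introduces negative coefficients. To avoid them, we order words so that replacing a factor by a smaller one loses a nonnegative rational series. We then show that every prefix of the input can be reduced, in a first-order definable way, to a smaller word of bounded length. The losses are simpler series, which we treat by induction.

**Related work.** Filiot, Gauwin and Lhote [11] decide first-order definability of rational word functions. Colcombet, Douéneau-Tabot and Lopez [8] characterize the *differences* of first-order counting functions. Douéneau-Tabot [9, Conjecture 7.61] conjectured that an $\mathbb N$-rational series which is such a difference is itself a first-order counting function; in symbols, $\mathbb N\mathsf{Poly}\cap\mathbb Z\mathsf{SF}=\mathbb N\mathsf{SF}$. Lopez [14] proved this for series invariant under permutations of the input. Corollary 14 proves it in general. Section 6 also shows that $\mathbb N$-rationality of $\mathbb Z$-rational series is undecidable, which answers a long-standing question recorded in [14, Problem 1].

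The telescoping sum in Section 4 comes from the residual transducers of [8], and the idea of ordering residuals is due to Lopez [13]. Degrees of ambiguity were related to fragments of weighted MSO by Paul [18]. The other two questions of [10], on unrestricted products and on temporal logic, are treated in [17] and [6].

## 2 Preliminaries

**Automata.** A weighted automaton $\mathcal A=(Q,\Sigma,\Delta,\mathsf{wt},I,F)$ is a non-deterministic automaton with a map $\mathsf{wt}\colon\Delta\to R$. We may assume that $R$ is finite. We write $\mathcal A_{X,Y}$ for the same automaton with initial states $X$ and final states $Y$. It is *aperiodic* if there is an $N$ such that, for all $u,p,q$, a run from $p$ to $q$ with label $u^N$ exists iff one with label $u^{N+1}$ does. A *cycle* is a nonempty run from a state to itself, and a *loop* is a cycle of length one.

By [21], a trim automaton is polynomially ambiguous iff no state has two distinct cycles with the same label, and this can be tested in polynomial time. In this case, the maximal number of accepting runs on words of length at most $n$ is $\Theta(n^k)$ for an integer $k$, called the *degree*. The empty automaton has degree $0$.

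**Logic.** With $\varphi$ ranging over first-order (FO) formulas on words and $r$ over $R$, the syntax of wFO is

$$\Psi::=r\mid\varphi\,?\,\Psi:\Psi,\qquad\qquad \Phi::=\mathbf 0\mid\textstyle\prod_x\Psi\mid\varphi\,?\,\Phi:\Phi\mid\Phi+\Phi\mid\sum_x\Phi .$$

The product denotes the singleton containing the sequence of values of $\Psi$ at the successive positions $x$. Both sums denote multiset union, and $\mathbf 0$ denotes the empty multiset. Superscripts, as in $\varphi^{<y}$ and $\Psi^{>y}$, denote relativization of all quantifiers.

It is convenient to include the empty word, on which a product yields the empty sequence. This is harmless, since automata and sentences can treat that word separately.

**Theorem 3** ([10]). *Aperiodic polynomially ambiguous weighted automata and wFO sentences are effectively equivalent. So are aperiodic finitely ambiguous weighted automata and sentences of sum depth $0$.*

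Over a semiring, the concrete semantics multiplies the weights in each sequence and adds the results.

**Series.** We refer to [3] for rational series. A series $f\colon\Sigma^*\to\mathbb N$ is *$\mathbb N$-rational* if $f(w)=\alpha M(w)\beta$, where $M\colon\Sigma^*\to\mathbb N^{Q\times Q}$ is a morphism and $\alpha,\beta$ are vectors over $\mathbb N$. Each language $\{w\mid f(w)\le b\}$ is then regular. The *support automaton* of this representation has a transition $(p,a,q)$ iff $M(a)_{pq}>0$.

Such a series counts the accepting runs of an automaton. Indeed, let $c$ bound all entries of $\alpha$, $\beta$ and the matrices $M(a)$. Take states $(q,i)$ with $1\le i\le c$, initial if $i\le\alpha_q$, and transitions $((p,i),a,(q,j))$ for $j\le M(a)_{pq}$. Use $c$ disjoint copies, with $(q,i)$ final in the $l$th copy if $l\le\beta_q$. This automaton is aperiodic if the support automaton is.

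The *residuals* of a function $g$ on $\Sigma^*$ are given by $(g\cdot x)(y)=g(xy)$. For a representation of $f$, put $f_q(w)=(M(w)\beta)_q$. Let $V$ be the $\mathbb Q$-span of the residuals of $f$, and let

$$C=V\cap\sum_{q\in Q}\mathbb Q_{\ge0}f_q,\qquad\qquad P=C\cap\sum_{x\in\Sigma^*}\mathbb Z\,(f\cdot x).$$

We write $\mu(x)$ for the endomorphism $g\mapsto g\cdot x$ of $V$, acting on the right. Invariant cones such as $C$ are a standard tool in positive realization theory, cf. [2].

**Lemma 4.**

1. *$C$ and $P$ contain $f$, consist of nonnegative functions, and are closed under residuals.*
2. *The additive monoid $P$ has finitely many generators $g_i$. There are finitely many linear forms $\phi_j$ on $V$ with $\phi_j(P)\subseteq\mathbb N$ and $C=\{g\in V\mid\phi_j(g)\ge0\text{ for all }j\}$.*
3. *For $g\in P$, each series $w\mapsto\phi_j(g\cdot w)$ is $\mathbb N$-rational.*

*Proof.* Part 1 follows from $f_p\cdot a=\sum_qM(a)_{pq}f_q$. The cone $C$ is rational polyhedral by the Minkowski–Weyl theorem. The residuals generate a subgroup of $\sum_q\mathbb Zf_q$, hence a lattice in $V$. So $P$ is finitely generated by Gordan's lemma, and we can scale the defining forms of $C$ to be integral on $P$. For part 3, write $g_i\cdot a=\sum_kN(a)_{ik}g_k$ with coefficients in $\mathbb N$, and use the final vector $(\phi_j(g_k))_k$. ∎

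We call $f$ *ultimately polynomial* if every sequence $n\mapsto f(xt^ny)$ is eventually polynomial. This is the one-variable form of a notion from [8], where its spectral meaning is also observed.

**Lemma 5.** *The series $f$ is ultimately polynomial iff $\mu(t)^2-\mu(t)$ is nilpotent for every word $t$. In this case, $\mu(t)^n$ is a polynomial in $n$ for $n\ge\dim V$.*

*Proof.* The residuals span $V$, and the evaluations $g\mapsto g(y)$ span its dual. So $f$ is ultimately polynomial iff every sequence $\mu(t)^n$ is eventually polynomial. Taking finite differences, the latter implies $\mu(t)^N(\mu(t)-1)^N=0$ for large $N$. The converse and the last statement follow from the Jordan form. ∎

## 3 Strongly Counter-Free Weighted Automata

In this section, we show that (M) and (W) are necessary, and we determine the sum depth. Call an automaton *strongly counter-free* if every cycle with label $u^m$ is the $m$th power of a cycle with label $u$. Such an automaton has the following property.

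> $(*)$ For $u\in\Sigma^+$, consider the multigraph on $Q$ with one edge $p\to q$ for each run from $p$ to $q$ with label $u$. It has at most one loop at each vertex, and it is acyclic once the loops are removed.

The first half of the next proof is an argument from the examples of [10].

**Lemma 6.** *A trim automaton is aperiodic and polynomially ambiguous iff it is strongly counter-free.*

*Proof.* Assume that the automaton is aperiodic and polynomially ambiguous, and let $\rho$ be a cycle at $p$ with label $u^m$. For a large multiple $N$ of $m$, there are cycles $\rho_0,\rho_1$ at $p$ with labels $u^N,u^{N+1}$. Cycles at $p$ are determined by their labels, so $\rho_0\rho_1=\rho_1\rho_0$. Hence $\rho_1=\rho_0\pi$ for a cycle $\pi$ at $p$ with label $u$, and $\rho=\pi^m$.

Conversely, assume that it is strongly counter-free. If two cycles $\rho,\rho'$ at $p$ have the same label, then $\rho\rho'$ is a square, so $\rho=\rho'$. By $(*)$, a run with label $u^n$, $n\ge|Q|$, reads one of the copies of $u$ along a cycle. Repeating or removing this cycle proves aperiodicity. ∎

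**Lemma 7.** *Let $\mathcal A$ be a trim weighted automaton.*

1. *Condition (W) holds iff every cycle with label $u^m$ has a weight sequence of the form $v^m$.*
2. *If $\mathcal A$ is strongly counter-free, it satisfies (M) and (W).*

*Proof.* Regard $\mathcal A$ as an automaton over $\Omega$. A cycle reading $t$ gives accepting runs on $xt^ny$ for all $n$, for suitable $x,y$. Conversely, an accepting run on $xt^ny$ with $n\ge|Q|$ and $t$ nonempty contains a cycle reading a power of $t$. This proves part 1, and with it (W) in part 2.

By $(*)$, the matrix counting the runs on $t\in\Omega^+$ is triangular after a permutation of the states, with diagonal entries in $\{0,1\}$. Its powers are eventually polynomial, which gives (M). ∎

The translation of [10] uses one sum for each change of strongly connected component. We need one only where the degree drops.

**Lemma 8.** *An aperiodic polynomially ambiguous weighted automaton $\mathcal A$ of degree $k$ is equivalent to a finite sum of sentences $\sum_{z_1}\cdots\sum_{z_j}(\varphi\,?\,\prod_x\Psi:\mathbf 0)$ with $j\le k$.*

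*Proof.* We use induction on $k$ and assume that $\mathcal A$ is trim. For $k=0$, apply Theorem 3 and distribute the conditionals over the binary sums.

Let $k\ge1$, and let $Q'$ consist of the states $p$ such that $\mathcal A_{p,F}$ has degree $k$. For the other states this degree is smaller. It cannot increase along a transition, so no transition enters $Q'$ from outside.

Let $p\in Q'$, and let $N(u)$ count the runs from $I$ to $p$ with label $u$. There are constants $c,c'>0$, independent of $u$, such that $N(u)\,c\,n^k\le c'(|u|+n)^k$ for all large $n$. Hence $N(u)\le c'/c$, and $\mathcal A_{I,p}$ is finitely ambiguous.

The induction hypothesis therefore covers the accepting runs that end in $Q'$ and those that start outside $Q'$. Every other accepting run takes exactly one transition $\delta=(p,a,q)$ with $p\in Q'$ and $q\notin Q'$. Fix $\delta$. Choose a summand $\varphi\,?\,\prod_x\Psi:\mathbf 0$ for $\mathcal A_{I,p}$, and a summand $\sum_{\bar z}(\varphi'\,?\,\prod_x\Psi':\mathbf 0)$ with fewer than $k$ sums for $\mathcal A_{q,F}$. Put

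$$\chi=P_a(y)\wedge\varphi^{<y}\wedge\varphi'^{>y}\wedge\bigwedge_i y<z_i,\qquad \Theta=(x<y)\,?\,\Psi^{<y}:\big((x=y)\,?\,\mathsf{wt}(\delta):\Psi'^{>y}\big).$$

The sum over all choices of the sentences $\sum_y\sum_{\bar z}(\chi\,?\,\prod_x\Theta:\mathbf 0)$ yields exactly the weight sequences of the accepting runs through $\delta$, with their multiplicities. ∎

## 4 From Rational Series to First-Order Counting

A *counting series* is a finite sum of functions $w\mapsto|\{\bar z\mid w\models\varphi(\bar z)\}|$, where $\varphi$ is an FO formula and $\bar z$ is a possibly empty tuple of positions. This section proves the central step of Theorem 1.

**Theorem 9.** *Every ultimately polynomial $\mathbb N$-rational series is a counting series.*

We first illustrate the method with $f(a^n)=(n-1)^2$. Deleting a first letter loses $f\cdot a-f$, which is negative on the empty word. Replacing a prefix $aa$ by $a$ loses $a^n\mapsto2n+1$, which is a counting series. So we keep the first letter, delete each later one, and add up the losses:

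$$f(a^n)=f(a^{\min(n,1)})+\sum_{i=2}^n\big(2(n-i)+1\big).$$

In general, we must find admissible replacements that first-order logic can follow.

*Proof of Theorem 9.* Let $f\neq0$ be such a series. We use the notation of Lemma 4 and put $d=\dim V$. Let $\Lambda$ be the finite set of $\mathbb N$-rational series $w\mapsto\phi_j(g_i\cdot w)$. Each $\lambda\in\Lambda$ is a linear function of $\mu(w)$, and we denote this linear function by $\lambda$ too.

**Claim 10.** *There is a morphism $h$ from $\Sigma^*$ to a finite aperiodic monoid such that*

1. *$h(w)$ determines the trace of $\mu(w)$, and*
2. *for each $\lambda\in\Lambda$, the values $h(x),h(t),h(y)$ determine whether $n\mapsto\lambda(xt^ny)$ is bounded.*

*Proof.* It suffices to meet each requirement separately and take the product of the morphisms.

For part 1, let $u\sim v$ if $\operatorname{tr}\mu(uy)=\operatorname{tr}\mu(vy)$ for all $y$. This is a congruence, because $\operatorname{tr}(XY)=\operatorname{tr}(YX)$. By linearity, finitely many words $y$ suffice to test it. All eigenvalues are $0$ or $1$ by Lemma 5, so all traces lie in $\{0,\dots,d\}$. Thus $\sim$ has finite index. For $n\ge d$, the sequence $\operatorname{tr}\mu(t^ny)$ is a bounded polynomial, hence constant. So the quotient is aperiodic.

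For part 2, let $\#$ be a new letter and

$$L_\lambda=\{x\#t\#y\mid x,t,y\in\Sigma^*\text{ and }n\mapsto\lambda(xt^ny)\text{ is bounded}\}.$$

We show that $L_\lambda$ is regular and aperiodic. Its syntactic morphism, restricted to $\Sigma^*$, is then as required.

Write $\lambda(w)=\alpha'N(w)\beta'$ over $\mathbb N$. The sequence is bounded iff $(N(t)^n)_{pq}$ is bounded for all $p$ in the support of $\alpha'N(x)$ and all $q$ in the support of $N(y)\beta'$. Truncating the entries of $N(t)$ at $2$ does not affect boundedness of $(N(t)^n)_{pq}$. Indeed, if some walk from $p$ to $q$ uses an entry $\ge2$ lying on a cycle, the sequence is unbounded both before and after truncation. Otherwise each such walk uses each entry $\ge2$ at most once, and truncation changes the sequence by a bounded factor. So membership in $L_\lambda$ depends only on the truncations of $N(x),N(t),N(y)$, which a finite automaton computes.

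It remains to show that membership of $pu^ms$ in $L_\lambda$ is eventually independent of $m$, for all words $p,u,s$. This is clear unless $u$ contains no $\#$ and $ps$ contains exactly two. In that case, write $pu^ms=x_m\#t_m\#y_m$. By Lemma 5, this word lies in $L_\lambda$ iff

$$\lambda(x_mt_m^ny_m)=\lambda(x_mt_m^dy_m)\quad\text{for all }n\ge d.$$

For each fixed $n$, this is a polynomial equation in $m\ge d$, again by Lemma 5. So the system holds either for all $m\ge d$ or for only finitely many $m$. ◁

Let $J$ be the span of the differences $\mu(u)-\mu(v)$ with $h(u)=h(v)$. It is an ideal of the algebra spanned by $\mu(\Sigma^*)$, and the trace vanishes on it. So all positive powers of any $X\in J$ have trace $0$, and $X$ is nilpotent. A semigroup of nilpotent matrices is simultaneously strictly triangularizable (Levitzki's theorem). Hence $J^d=0$.

We define

$$u\preceq v\quad\text{iff}\quad h(u)=h(v)\ \text{ and }\ g\cdot v-g\cdot u\in P\text{ for all }g\in P.$$

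This is a quasi-order, and $u\preceq v$ implies $xuy\preceq xvy$ because $P$ is closed under residuals. By Lemma 4, we have $u\preceq v$ iff $h(u)=h(v)$ and $\lambda(u)\le\lambda(v)$ for all $\lambda\in\Lambda$.

Below, we use a finite set $\Gamma\subseteq\Sigma^*$ as an alphabet. Lengths and suffixes of words in $\Gamma^*$ refer to this alphabet, whereas $h$, $\mu$, $\lambda$ and $\preceq$ are applied after concatenation in $\Sigma^*$.

**Claim 11.** *Assume that $h$ is constant on $\Gamma$. Then each $\lambda\in\Lambda$ satisfies one of the following:*

- *(i) for every $b$, only finitely many $w\in\Gamma^*$ have $\lambda(w)\le b$;*
- *(ii) there is a $c$ such that $\lambda(xzy)=\lambda(xy)$ for all $x,y,z\in\Gamma^*$ with $|x|,|y|\ge c$.*

*Proof.* By aperiodicity, there is a $c_0\ge1$ such that $h$ is constant on $S=\Gamma^{\ge c_0}$. Assume that (i) fails. Then some regular language $\{w\in\Gamma^*\mid\lambda(w)\le b\}$ is infinite, so it contains a set $xt^*y$ with $t$ nonempty. Replacing $x,t,y$ by $xt^{c_0},t^{c_0},t^{c_0}y$, we may take these words in $S$. By Claim 10, the sequence $\lambda(xt^ny)$ is then bounded for *all* $x,t,y\in S$. By Lemma 5, it is constant for $n\ge d$.

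In the algebra spanned by $\mu(\Gamma^*)$, consider the elements $X$ with $\lambda(\mu(x)X\mu(y))=0$ for all $x,y\in S$. They form an ideal. Let $\bar w$ denote the image of $\mu(w)$ in the quotient algebra. We have just shown that $\bar t^{\,d+1}=\bar t^{\,d}$ for $t\in S$. Hence every element of the monoid $\overline{\Gamma^*}$ has finitely many powers. A finitely generated matrix monoid over a field with this property is finite [16]. So $\overline{\Gamma^*}$ is finite.

Let $e\in\bar S$ be idempotent, let $z\in\Gamma^*$, and put $s=e\bar ze\in\bar S$. Then $e-s^d$ is idempotent. It is also nilpotent, being the image of an element of $J$. Thus $e=s^d$, and $s=se=s^{d+1}=e$. For two idempotents $e,e'\in\bar S$ we obtain

$$e\bar ze'=e\bar z(e'ee')=(e\bar ze'e)e'=ee'.$$

A word $x$ of length at least $|\overline{\Gamma^*}|$ factors as $x_1tx_2$ with $t$ nonempty and $\bar x_1\bar t=\bar x_1$. Hence $\bar x=\bar x_1e\bar x_2$ for the idempotent $e=\bar t^{\,c_0d}\in\bar S$. Likewise, $\bar y=\bar y_1e'\bar y_2$ for a word $y$ of length at least $|\overline{\Gamma^*}|$. So $\bar x\bar z\bar y=\bar x_1ee'\bar y_2$ does not depend on $z$. This gives (ii) with $c=c_0+|\overline{\Gamma^*}|$. ◁

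**Claim 12.** *Assume that $h$ is constant on $\Gamma$. There is an $\ell\ge1$ such that $w\preceq wu$ for all $w,u\in\Gamma^*$ for which $w$ and $wu$ have a common suffix of length $\ell$.*

*Proof.* We choose three constants.

- Let $c\ge c_0$ be suitable for all $\lambda$ of type (ii).
- Let $\ell_0$ be such that $\lambda(w')\ge\lambda(z)$ whenever $\lambda$ has type (i), $|w'|\ge\ell_0$ and $|z|=2c$.
- Let $n$ be such that $u^n\preceq u^{n+1}$ for all $u\in\Gamma^*$ with $|u|<\ell_0$. It exists because $h$ is aperiodic and each sequence $\lambda(u^n)$ is eventually a nonnegative polynomial, hence eventually nondecreasing.

Put $\ell=\max(2c,n\ell_0)$.

If $|u|\ge\ell_0$, let $z$ be the suffix of $w$ of length $2c$. Then $zu$ begins and ends with $z$. We get $\lambda(z)=\lambda(zu)$ in type (ii), and $\lambda(z)\le\lambda(zu)$ in type (i). Also $h(z)=h(zu)$. So $z\preceq zu$, and hence $w\preceq wu$.

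If $|u|<\ell_0$, let $z$ be the suffix of $w$ of length $\ell$. It is a suffix of $zu$, hence of every $zu^j$. So $z$ ends with $u^n$, and $w=w'u^n\preceq w'u^{n+1}=wu$. ◁

A *reduction* for $\Gamma$ is a map $r\colon\Gamma^*\to\Sigma^*$ with finite image and FO-definable fibres such that

$$r(\varepsilon)=\varepsilon\qquad\text{and}\qquad r(ws)\preceq r(w)\,s\quad\text{for all }w\in\Gamma^*,\ s\in\Gamma.$$

Notice that then $h(r(w))=h(w)$. The next proof uses loop erasure in the base case. Its induction step is the classical one for aperiodic semigroups, as in [5, 22].

**Claim 13.** *Every nonempty finite set $\Gamma\subseteq\Sigma^*$ has a reduction.*

*Proof.* Let $T$ be the semigroup generated by $h(\Gamma)$. We use induction on $(|T|,|h(\Gamma)|)$, ordered lexicographically.

Assume first that $|h(\Gamma)|=1$, and take $\ell$ from Claim 12. The *window* of a word is its suffix of length $\ell$, or the whole word if it is shorter. For $w=s_1\cdots s_n$, let $\omega_i$ be the window of $s_1\cdots s_i$. Put $i_0=0$. While $i_j<n$, let $i_{j+1}$ be the largest $i\le n$ with $\omega_i=\omega_{i_j+1}$. This ends with $i_m=n$, and we define

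$$r(w)=s_{i_0+1}\,s_{i_1+1}\cdots s_{i_{m-1}+1}.$$

Each $i_j$ is the last occurrence of its window, so $m$ is bounded by the number of windows. Moreover, $i_{j+1}$ is FO-definable from $i_j$. Hence $r$ has finite image and FO-definable fibres. By induction on $j$, the prefix of $r(w)$ of length $j$ has window $\omega_{i_j}$.

Now append a letter $s$. Both $ws$ and $r(w)s$ have window $\omega_{n+1}$. If it differs from all $\omega_{i_j}$, then $r(ws)=r(w)s$. If $\omega_{n+1}=\omega_{i_j}$, then $r(ws)$ is the prefix of $r(w)$ of length $j$, which has the same window as $r(w)s$. This window has length $\ell$, since shorter windows never repeat. Claim 12 gives $r(ws)\preceq r(w)s$.

Assume now that $|h(\Gamma)|\ge2$. Being aperiodic and nontrivial, $T$ is not a group. So some $a\in h(\Gamma)$ satisfies $Ta\ne T$ or $aT\ne T$. We partition $\Gamma=\Gamma_1\uplus\Gamma_2$. The letters with image $a$ form $\Gamma_2$ if $Ta\ne T$, and they form $\Gamma_1$ otherwise. In both cases, $h(\Gamma_1^+\Gamma_2^+)$ lies in a proper subsemigroup of $T$. By induction, there are reductions $r_1,r_2$ for $\Gamma_1,\Gamma_2$, and a reduction $r_3$ for the finite set

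$$\Gamma_3=\{r_1(u)r_2(v)\mid u\in\Gamma_1^+,\ v\in\Gamma_2^+\}.$$

For $w\in\Gamma_2^*$, put $r(w)=r_2(w)$. Every other word factors uniquely as $w=v_0\,u_1v_1\cdots u_mv_m\,uv$ with $m\ge0$, where $u,u_1,\dots,u_m\in\Gamma_1^+$, $v_1,\dots,v_m\in\Gamma_2^+$ and $v_0,v\in\Gamma_2^*$. With $b_i=r_1(u_i)r_2(v_i)\in\Gamma_3$, put

$$r(w)=r_2(v_0)\;r_3(b_1\cdots b_m)\;r_1(u)\,r_2(v).$$

The factors are FO-definable, and each $b_i$ is determined by relativized sentences. An FO property of $b_1\cdots b_m$ is expressed by quantifying over the last positions of $v_1,\dots,v_m$. So $r$ has finite image and FO-definable fibres.

Append a letter $s$. If $s\in\Gamma_1$ and $v\ne\varepsilon$, put $b=r_1(u)r_2(v)\in\Gamma_3$. Then

$$r(ws)=r_2(v_0)\,r_3(b_1\cdots b_mb)\,r_1(s)\ \preceq\ r_2(v_0)\,r_3(b_1\cdots b_m)\,b\,s=r(w)s.$$

In all other cases, including $w\in\Gamma_2^*$, the letter $s$ only extends or starts the last argument of $r_1$ or $r_2$. The inequality then follows from the one for that reduction. ◁

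We can now finish the proof. Let $r$ be a reduction for $\Sigma$. We show by descending induction on $j$ that every $g\in P\cap VJ^j$ is a counting series. This is clear for $j=d$, since $J^d=0$. The case $j=0$ covers $f$.

For $w=a_1\cdots a_n$, put $x_i=r(a_1\cdots a_i)$. Telescoping gives

$$g(w)=g(x_n)+\sum_{i=1}^n\big(g\cdot x_{i-1}a_i-g\cdot x_i\big)(a_{i+1}\cdots a_n).$$

The first term takes finitely many values in $\mathbb N$, each on an FO-definable language, so it is a counting series.

Only finitely many triples $(x,a,x')=(x_{i-1},a_i,x_i)$ occur, and an FO formula expresses that a given triple occurs at position $i$. For each triple we have $x'\preceq xa$, so $g\cdot xa-g\cdot x'\in P\cap VJ^{j+1}$. By induction, this difference is a counting series. We relativize its formulas and their free variables to the positions after $i$, require that the triple occurs at $i$, and make $i$ a further free variable. Summing over all triples shows that the second term is a counting series. ∎

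## 5 From Weighted Automata to Weighted FO

*Proof of Theorem 1.* Conditions 1 and 2 are equivalent by Theorem 3. Trimming preserves aperiodicity, so they imply condition 3 by Lemmas 6 and 7.

**From 3 to 2.** By (M) and Theorem 9, $m_{\mathcal A}$ is a counting series over $\Omega$. A counting series is the size of the multiset defined by a wFO sentence with a single weight. By Theorem 3 and Lemma 6, there is a strongly counter-free automaton $\mathcal B=(Q,\Omega,\Delta,I,F)$ with exactly $m_{\mathcal A}(w)$ accepting runs on each word $w$.

We define a weighted automaton $\mathcal A'$ over $\Sigma$ with states $Q\times R$. Its initial states are $I\times\{r_0\}$ for a fixed $r_0\in R$, and its final states are $F\times R$. For each $(p,(a,r'),q)\in\Delta$ and each $r\in R$, it has a transition $((p,r),a,(q,r'))$ of weight $r'$. Then $m_{\mathcal A'}=m_{\mathcal A}$, so $\mathcal A'$ is equivalent to $\mathcal A$ and satisfies (W). We trim $\mathcal A'$.

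Consider a cycle of $\mathcal A'$ with label $u^m$. By Lemma 7, its weight sequence is some $v^m$. Its first components form a cycle of $\mathcal B$ with label $(u,v)^m$, which is an $m$th power. Its second components record the last weight, so the whole cycle is an $m$th power. By Lemma 6, $\mathcal A'$ is aperiodic and polynomially ambiguous.

**Sum depth.** Equivalent automata have the same number of accepting runs on every word. So $\mathcal A$ has the same degree $k$ as $\mathcal A'$, and Lemma 8 gives a sentence of sum depth at most $k$. A sentence of sum depth $j$ defines multisets of size $O(n^j)$, so $k$ is optimal. To compute such a sentence, we enumerate the candidates and translate them by Theorem 3. Equivalence with $\mathcal A$ is equality of two $\mathbb N$-rational series over $\Omega$, which is decidable [3].

**Upper bound.** We trim $\mathcal A$ and reject if it is not polynomially ambiguous. Let $n$ be its number of states. By Savitch's theorem, it suffices to detect a failure of (W) or (M) in non-deterministic polynomial space.

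By Lemma 7, (W) fails iff there are runs $p\to p'$ and $p'\to p''$ with the same label $u$ and different weight sequences, such that some power of $u$ leads from $p''$ to $p$. We guess $u$ and the two runs letter by letter, while maintaining the Boolean transition matrix of $u$.

For (M), let $(\alpha,M,\beta)$ be the representation of $m_{\mathcal A}$ in which $M(t)_{pq}$ counts the runs from $p$ to $q$ reading $t\in\Omega^*$. Let $D(t)$ be the block diagonal part of $M(t)$ with respect to the strongly connected components. Then $D$ is a morphism, and its values are $0$-$1$ matrices by polynomial ambiguity.

In the algebra spanned by $M(\Omega^*)$, the matrices with zero diagonal blocks form a nilpotent ideal. Moreover, $M(t)\mapsto\mu(t)$ extends to an algebra morphism. Therefore, whether $\mu(t)^2-\mu(t)$ is nilpotent depends only on $D(t)$. By Lemma 5, (M) fails iff there are words $t,x,y$ with $|t|<2^{n^2}$ and

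$$\alpha\,M(x)\,\big(M(t)^2-M(t)\big)^n\,M(y)\,\beta\ne0.$$

By the usual dimension argument, we may take $|x|,|y|<n$. A run on $t$ between given states is determined by its fewer than $n$ transitions between components, together with their positions. So the entries of $M(t)$ are at most $(n^2|t|+1)^n$, and they have polynomially many bits. We can thus guess $t$ letter by letter, maintain $M(t)$ exactly, and then guess $x$ and $y$.

**Lower bound.** For a deterministic automaton with a single weight, (W) is trivial, and (M) says that the accepted language is aperiodic. Deciding this is PSPACE-hard [7]. ∎

**Corollary 14.** *For a polynomially bounded $\mathbb N$-rational series $f$, the following are equivalent and decidable:*

1. *$f$ is a counting series,*
2. *$f$ is a difference of two counting series,*
3. *$f$ is wFO-definable over $\mathbb N_{+,\times}$,*
4. *$f$ is ultimately polynomial.*

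*In particular, $\mathbb N\mathsf{Poly}\cap\mathbb Z\mathsf{SF}=\mathbb N\mathsf{SF}$.*

*Proof.* Clearly, 1 implies 2 and 3. Counting series are ultimately polynomial by Theorem 1, so 2 implies 4. If 3 holds, then $f$ is computed by a trim strongly counter-free automaton with nonzero weights. By $(*)$, each of its matrices $M(t)$ is triangular up to a permutation. A diagonal entry $\ge2$ would force exponential growth, so 4 holds. Theorem 9 shows that 4 implies 1. To decide 4, apply Theorem 1 to an automaton with a single weight whose runs are counted by $f$. ∎

## 6 Undecidability

In this section, we prove Theorem 2. We start with the tropical semirings, using the standard encoding of counter machines, cf. [1].

*Proof of Theorem 2(1) for $\mathbb N_{\min,+}$ and $\mathbb N_{\max,+}$.* Consider a two-counter machine started with empty counters. Each transition increments, decrements or zero-tests one counter. Let $L$ be the FO-definable set of nonempty transition sequences that form a path from the initial state to the halting state.

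For positions $x\le y$, let $e(x,y)\in\{-1,0,1\}$ be the effect of the transition at $x$ on the counter used at $y$, negated if the transition at $y$ is a zero test. Let $e(x,y)=0$ for $x>y$. Then $w\in L$ is a halting computation iff $\sum_xe(x,y)\ge0$ for all $y$. We define

$$\begin{aligned} f_1(w)&=\min_y\sum_x\big(2+e(x,y)\big), & f_2(w)&=2|w|-1 &&\text{over }\mathbb N_{\min,+},\\ f_1(w)&=\max_y\sum_x\big(2-e(x,y)\big), & f_2(w)&=2|w|+1 &&\text{over }\mathbb N_{\max,+}.\end{aligned}$$

Let $\oplus$ be the addition of the semiring. For $w\in L$, we have $f_1(w)\oplus f_2(w)\ne f_1(w)$ iff $w$ is a halting computation. Let $f(w\#^n)$ be $f_1(w)$ for odd $n$ and $f_1(w)\oplus f_2(w)$ for even $n$. Outside $L\#^*$, let $f$ be the zero of the semiring. A weighted automaton for $f$ is easily constructed.

If the machine does not halt, then $f(w\#^n)=f_1(w)$ on $L\#^*$, which is definable with one first-order sum.

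If $w$ is a halting computation, then $f(w\#^n)$ alternates between two distinct finite values. Suppose that a strongly counter-free automaton computes $f$. By $(*)$, fewer than $|Q|$ of the $\#$-transitions of a run on $w\#^n$ are not loops. For large $n$, an optimal run therefore uses a $\#$-loop of weight $0$. Repeating this loop shows that $f(w\#^n)$ is eventually monotone, a contradiction. ∎

For the remaining statements, we use the infinite Post correspondence problem. An instance consists of nonerasing morphisms $\sigma,\tau\colon\Sigma^*\to\{1,2\}^*$. A *solution* is an infinite word $\xi$ with $\sigma(\xi)=\tau(\xi)$. It is undecidable whether a solution exists [19]. We encode words by numbers in the customary way, cf. [4].

Call a series *triangular* if it has an $\mathbb N$-representation by upper triangular matrices. Triangular series include the series of finite support. They are closed under sums, pointwise products and Cauchy products. Their support automata are strongly counter-free, so they are wFO-definable over $\mathbb N_{+,\times}$.

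For a finite or infinite word $u$ over $\{1,2\}$, let $[u]=\sum_iu_i10^{-i}$. Let $K=10^l$, where $l$ bounds the lengths of the images of letters. Put

$$U_\sigma(w)=K^{|w|}[\sigma(w)],\qquad\qquad\bar U_\sigma(w)=K^{|w|}-U_\sigma(w),$$

and similarly for $\tau$. These series are triangular. Indeed, $U_\sigma(w)$ is the upper right entry of $M(w)$ for

$$M(a)=K\begin{pmatrix}10^{-|\sigma(a)|}&[\sigma(a)]\\0&1\end{pmatrix}.$$

For $\bar U_\sigma$, replace $[\sigma(a)]$ by $1-[\sigma(a)]-10^{-|\sigma(a)|}$ and take the sum of the first row. With pointwise products, we define

$$B=(U_\sigma-U_\tau)^2,\qquad G=U_\sigma^2+U_\tau^2,\qquad H=2U_\sigma U_\tau,$$

$$E(w)=K^{2|w|},\qquad\bar B=(\bar U_\sigma+U_\tau)(U_\sigma+\bar U_\tau).$$

The series $G,H,E,\bar B$ are effectively triangular, and $B=G-H=E-\bar B$.

**Lemma 15.** *Let $\Pi$ be a property of instances. Assume that $\Pi$ holds whenever $B$ is triangular, and that $\Pi$ implies that a positive multiple of $B$ is $\mathbb N$-rational. Then $\Pi$ is undecidable.*

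*Proof.* We first show that $B$ is triangular if there is no solution. By König's lemma, there is no solution iff, for some $N$, the words $\sigma(x)$ and $\tau(x)$ are prefix-incomparable for all $x\in\Sigma^N$. Fix such an $x$ and assume, by symmetry, that $\sigma(x)$ has the larger digit at the first difference. Then

$$(U_\sigma-U_\tau)(xy)=\kappa_0K^{|y|}+\kappa_1U_\sigma(y)+\kappa_2\bar U_\tau(y),$$

where $\kappa_1=K^N10^{-|\sigma(x)|}$, $\kappa_2=K^N10^{-|\tau(x)|}$ and $\kappa_0=U_\sigma(x)-U_\tau(x)-\kappa_2$. All three lie in $\mathbb N$, since $[\tau(x)]+10^{-|\tau(x)|}\le[\sigma(x)]$. So $B\cdot x$ is triangular for every $x\in\Sigma^N$. As $B$ takes values in $\mathbb N$ on the finitely many shorter words, $B$ is triangular.

Next, assume that a positive multiple $f$ of $B$ is $\mathbb N$-rational and that a solution exists. We show that some solution is ultimately periodic. Apply Lemma 4 to $f$. For $g\in V$ and $\xi\in\Sigma^\omega$, the limit

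$$g^\infty(\xi)=\lim_{n\to\infty}K^{-2n}g(\xi_1\cdots\xi_n)$$

exists, since it exists for the residuals of $f$. It is nonnegative for $g\in P$. Moreover, $(f\cdot x)^\infty(\xi)=0$ iff $x\xi$ is a solution.

Write $f\cdot x=\sum_in_i(x)g_i$ with $n_i(x)\in\mathbb N$. The set $\{\xi\mid x\xi\text{ is a solution}\}$ depends only on the support of $(n_i(x))_i$. So a solution has two distinct prefixes $x$ and $xt$ for which these sets coincide. If this solution is $x\eta$, then all words $xt^j\eta$ are solutions. Hence so is their limit $xt^\omega$.

Now suppose that $\Pi$ is decidable. If $\Pi$ fails, there is a solution. If $\Pi$ holds, we search in parallel for a number $N$ as above and for an ultimately periodic solution. Exactly one search succeeds. This decides the existence of a solution, a contradiction. ∎

Taking for $\Pi$ the property that $B$ is $\mathbb N$-rational, we obtain the following.

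**Corollary 16.** *It is undecidable whether a nonnegative $\mathbb Z$-rational series is $\mathbb N$-rational.*

For Theorem 2, the input must be $\mathbb N$-rational for every instance. So we have to hide $B$ inside such a series.

*Proof of Theorem 2(1) for $\mathbb N_{+,\times}$.* Let $a,b,c,\#$ be new letters. A *block* of $z\in\{a,b,c\}^*$ is an occurrence of a factor in $ba^*c$. Colour each $a$-position of $z$ black or white, and let $X$ be the number of blocks with no black position. For $j=0,1,2$, let $e_j(z)$ be the sum of $\binom Xj$ over all colourings. Then $e_0(z)=2^{|z|_a}$, and $e_{j+1}$ is the Cauchy product of $e_j$, the characteristic series of $ba^*c$, and $e_0$. So each $e_j$ is triangular.

The series $e_0-e_1+e_2$ is the sum of $(X-1)(X-2)/2$ over all colourings. It is $\mathbb N$-rational: an automaton guesses a colouring, and either checks that $X=0$ or selects two of the $X$ blocks other than the first one. Hence

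$$f(w\#z)=H(w)e_0(z)+B(w)e_1(z)+H(w)e_2(z)=G(w)e_1(z)+H(w)(e_0-e_1+e_2)(z),$$

with $f=0$ on all other words, is effectively $\mathbb N$-rational. If $B$ is triangular, then $f$ is triangular, hence definable. By Lemma 15, it remains to show that definability of $f$ makes a positive multiple of $B$ $\mathbb N$-rational.

Let $(\alpha,M,\beta)$ come from a strongly counter-free automaton for $f$. Put $z_n=ba^nc$ and $Y_n=2^{-n}M(z_n)$, and let $\ell_q(w)=(\alpha M(w\#))_q$. Fix $s=2^{-i}$ with $i\ge0$, and let $m=s2^n$. Since $e_j(z_n^m)=2^{nm}\binom mj2^{-nj}$, we have

$$\sum_q\ell_q(w)\,(Y_n^m\beta)_q=2^{-nm}f(w\#z_n^m)\ \xrightarrow[n\to\infty]{}\ H(w)+sB(w)+\tfrac{s^2}2H(w).\tag{1}$$

We first examine the diagonal of $Y_n$ for $n\ge|Q|$. A cycle at $q$ with label $z_n$ contains an $a$-loop. Removing loops gives a cycle with label $z_{|Q|}$, which still contains an $a$-loop. Repeating this loop gives the unique cycle at $q$ with label $z_n$, for every $n\ge|Q|$. So each diagonal entry has the form $\kappa\gamma^n$ with constants $\kappa,\gamma\ge0$. Therefore, there is a $\theta\in(0,1)$ such that, for large $n$, each diagonal entry is at least $1$ or at most $\theta$.

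Expand $(Y_n^m\beta)_q$ as a sum over the walks of length $m$ from $q$. Let $T_q(n,m)$ be the contribution of the walks that visit a state with diagonal entry at least $1$. Inserting a loop at the first such visit is injective and does not decrease the weight. So $T_q(n,m)$ is nondecreasing in $m$.

By $(*)$, every walk has fewer than $|Q|$ steps that are not loops. The remaining walks thus contribute at most $(|Q|m+1)^{|Q|}\,2^{O(n)}\,\theta^{m-|Q|}$, which tends to $0$ for $m=s2^n$. For $s\le\frac12$, we subtract (1) for $s$ from (1) for $2s$ and obtain

$$\sum_q\big(T_q(n,2m)-T_q(n,m)\big)\,\ell_q\ \xrightarrow[n\to\infty]{}\ sB+\tfrac32s^2H\qquad\text{pointwise.}$$

The left-hand side lies in the cone $\sum_q\mathbb R_{\ge0}\ell_q$. This cone is finitely generated, hence closed under pointwise limits. Dividing by $s$ and letting $s\to0$, we see that it contains $B$.

By Carathéodory's theorem, $B$ is a nonnegative combination of linearly independent series $\ell_q$. The coefficients are then unique, hence rational. Since each $\ell_q$ is $\mathbb N$-rational, so is a positive multiple of $B$. ∎

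*Proof of Theorem 2(2).* Call a series *aperiodic* if it has an $\mathbb N$-representation whose support automaton is aperiodic. By the construction in Section 2, it suffices to show that aperiodicity of an $\mathbb N$-rational series is undecidable.

Triangular series are aperiodic. Aperiodic series are closed under sums. They are also closed under Cauchy products, because a run on a high power of $t$ reads many consecutive copies of $t$ within one of the two factors.

For a series $g$ on $\Sigma^*$, put $g^\sharp(w_1\#\cdots\#w_m)=g(w_1)\cdots g(w_m)$. A representation of $g^\sharp$ is obtained from one of $g$ by setting $M(\#)=\beta\alpha$. If $t$ contains $\#$, then $M(t)$ has rank at most one, so $M(t)^2$ and $M(t)^3$ have the same support. Hence $g^\sharp$ is aperiodic if $g$ is.

For $x\in(\Sigma\cup\{\#\})^*$ and a new letter $c$, we define

$$f_1(xc^n)=E^\sharp(x)\,2^n,\qquad\qquad f_2(xc^n)=\bar B^\sharp(x)\,\big(2+2(-1)^n\big).$$

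Both series are $0$ on all other words. Their sum $f=f_1+f_2$ is effectively $\mathbb N$-rational. We apply Lemma 15 to the property that $f$ is aperiodic.

Assume that $B$ is triangular. The series

$$(E^\sharp-\bar B^\sharp)(w_1\#\cdots\#w_m)=\sum_{i=1}^m\ \prod_{j<i}\bar B(w_j)\cdot B(w_i)\cdot\prod_{j>i}E(w_j)$$

is the Cauchy product $(1+\bar B^\sharp\#)\,B\,(1+\#E^\sharp)$, so it is aperiodic. The adjacency matrix $A$ of a triangle satisfies $\operatorname{tr}A^n=2^n+2(-1)^n$, and all entries of $A^n$ are positive for $n\ge2$. Therefore the following expression shows that $f$ is aperiodic:

$$f(xc^n)=(E^\sharp-\bar B^\sharp)(x)\,2^n+\bar B^\sharp(x)\,(2+\operatorname{tr}A^n).$$

Conversely, assume that $f$ is aperiodic, and apply Lemma 4 to a representation witnessing this. We may assume $B\ne0$. For $w\in\Sigma^*$, we have

$$f_1\cdot w\#=E(w)f_1\qquad\text{and}\qquad f_2\cdot w\#=\bar B(w)f_2.$$

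As $E\ne\bar B$, both $f_1$ and $f_2$ lie in $V$. By aperiodicity, for each $g\in C$ the sequence $g(c^n)$ is eventually zero or eventually nonzero. Hence $f_2\notin C$, and $\phi_j(f_2)<0$ for some $j$.

So there is a largest rational $s\ge1$ such that $g=f_1+sf_2$ lies in $C$. For this $s$, one of the forms $\phi_j$ satisfies $\phi_j(g)=0$ and $\phi_j(f_2)<0$. Then

$$\phi_j(g\cdot w\#)=E(w)\phi_j(f_1)+s\bar B(w)\phi_j(f_2)=s\,|\phi_j(f_2)|\,B(w).$$

A positive multiple of $g$ lies in $P$. By Lemma 4(3), a positive multiple of $B$ is $\mathbb N$-rational. ∎

## 7 Examples

We first show that neither condition of Theorem 1 implies the other. Let $\Sigma=\{a\}$ and $R=\{r,s\}$.

**Example 17.** A deterministic automaton with two states maps $a^n$ to the alternating sequence $rsrs\cdots$ of length $n$. Here $m_{\mathcal A}$ is the characteristic series of a star-free language over $\Omega$, so (M) holds. The word $t=(a,r)(a,s)$ violates (W). Thus first-order logic can check this weight sequence, but wFO cannot produce it.

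**Example 18.** Consider an automaton that guesses a position. It outputs $r^n$ if the position is odd and $s^n$ if it is even. It satisfies (W), and it has exactly $n$ accepting runs on $a^n$. Forgetting either the multiplicities or the weights gives a definable behaviour. However, $r^n$ has multiplicity $\lceil n/2\rceil$, so (M) fails and no wFO sentence is equivalent to the automaton.

Next, we show that subtraction cannot be eliminated as in Corollary 14 once the growth is exponential.

**Example 19.** The series $e_0-e_1+e_2$ of Section 6 is $\mathbb N$-rational. It is also the difference of two series definable over $\mathbb N_{+,\times}$. But it is not itself definable. Otherwise, the argument following (1), with the constants $H=1$ and $B=-1$, would express $-1$ as a nonnegative combination of nonnegative numbers.

## 8 Conclusion

Under the abstract semantics, two pumping conditions characterize wFO-definability. They can be checked in polynomial space, and the degree of ambiguity gives the exact sum depth. Decidability is lost when the target is the class of all aperiodic automata, and when the weights are interpreted in $\mathbb N_{+,\times}$, $\mathbb N_{\max,+}$ or $\mathbb N_{\min,+}$.

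Two questions are not settled here. One is definability over fields, where the positivity arguments of Section 6 do not apply. The other is the size of a smallest equivalent aperiodic automaton in Theorem 1, for which we have given no bound.
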